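\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\rH}{\mathrm H}
\newcommand{\rE}{\mathrm E}
\newcommand{\cP}{\mathcal P}
\newcommand{\wh}{\widehat}

\title{\textsc{\Large Pontryagin exponentials and the integral Hodge conjecture
for one-cycles on abelian varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Beckmann and de Gaay Fortman that relates
the minimal class of a complex abelian variety to the integral Hodge conjecture
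for one-cycles and to divided powers of algebraic classes. The proof rests on one
identity in the exterior algebra. It needs no Fourier--Mukai theory and no
structure theory of Chow rings.
\end{abstract}

\section{Introduction}

Let $A$ be a complex abelian variety of dimension $g\geq 1$, let $\wh A$ be its
dual, and let $\cP_A$ be the Poincar\'e bundle on $A\times\wh A$. An integral
cohomology class is \emph{algebraic} if it is a $\ZZ$-linear combination of
classes of subvarieties. The \emph{integral Hodge conjecture for one-cycles} on
$A$ asserts that all Hodge classes in $\rH^{2g-2}(A,\ZZ)$ are algebraic. It is
true for $g=3$ \cite{Gra}, and false for a very general principally polarized
abelian variety of dimension $g\geq4$ \cite{EGFS}. The purpose of this paper is
to give an elementary proof of the following criterion.

\begin{theorem}[Beckmann--de Gaay Fortman {\cite[Theorem 1.1]{BGF}}]\label{main}
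Put $\ell=c_1(\cP_A)\in\rH^2(A\times\wh A,\ZZ)$. Conditions (1)--(3) below are
equivalent, and they imply (4).
\begin{enumerate}
\item[(1)] The class $\ell^{2g-1}/(2g-1)!$ is algebraic.
\item[(2)] The class $\mathrm{ch}(\cP_A)=\exp(\ell)$ is algebraic.
\item[(3)] $A\times\wh A$ satisfies the integral Hodge conjecture for one-cycles.
\item[(4)] Both $A$ and $\wh A$ satisfy the integral Hodge conjecture for
one-cycles.
\end{enumerate}
If $A$ has a principal polarization $\theta\in\rH^2(A,\ZZ)$, then (1)--(4) are
equivalent to one another and to each of the following.
\begin{enumerate}
\item[(5)] The minimal class $\gamma_\theta=\theta^{g-1}/(g-1)!$ is algebraic.
\item[(6)] The class $\ell^{2g-2}/(2g-2)!$ is algebraic.
\item[(7)] If $\alpha\in\rH^{>0}(A,\ZZ)$ is algebraic, then so is $\alpha^i/i!$
for all $i\geq1$.
\end{enumerate}
\end{theorem}

We deduce it from a statement about a single abelian variety $X$. Call a class
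$\gamma\in\rH_2(X,\ZZ)$ \emph{unimodular} if the alternating form
$(x,y)\mapsto\langle xy,\gamma\rangle$ on $\rH^1(X,\ZZ)$ is unimodular. The
classes in (1) and (5) are examples.

\begin{theorem}\label{unimodular}
Let $X$ be a complex abelian variety that has a unimodular algebraic class
$\gamma\in\rH_2(X,\ZZ)$. Then:
\begin{enumerate}
\item[(a)] $X$ satisfies the integral Hodge conjecture for one-cycles;
\item[(b)] if $\alpha\in\rH^{>0}(X,\ZZ)$ is algebraic, then so is $\alpha^i/i!$
for all $i\geq1$.
\end{enumerate}
\end{theorem}

The proof in \cite{BGF} shows that the cohomological Fourier transform is
induced by an integral cycle. It relies on Mukai's inversion theorem, Orlov's
uniqueness theorem for kernels, the Beauville decomposition of Chow groups, and
the divided powers on Chow groups constructed by Moonen and Polishchuk
\cite[Theorem 1.6]{MP}. For a single Jacobian, a second proof of the conjecture
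is given in \cite[Remarks 4.2]{BGF}, using a theorem of del Ba\~no on symmetric
products of curves. Voisin \cite{Voi} noted that a principal polarization may be
replaced by any unimodular divisor class, and we adopt this point of view. She
also proved that $A$ is a direct summand of a product of Jacobians when its
minimal class is algebraic. This reduces $(5)\Rightarrow(4)$ to the case of such
products, for which she appeals to \cite{BGF}. Scavia and Suzuki \cite{SS}
extended these results to arbitrary fields.

Our argument runs as follows. Homology, with the Pontryagin product $\star$, is
an exterior algebra, and so is cohomology. Contraction with a class
$\gamma\in\rH_2(X,\ZZ)$ maps $\rH^1$ to $\rH_1$, and therefore extends to a ring
homomorphism $\Phi\colon\rH^\bullet(X,\ZZ)\to\rH_\bullet(X,\ZZ)$. Write
$\rE(\gamma)$ for the Pontryagin exponential of $\gamma$ and $\iota_\alpha$ for
contraction with $\alpha\in\rH^k(X,\ZZ)$. The Leibniz rule gives
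\[
\rE(-\gamma)\star\iota_\alpha\rE(\gamma)=\Phi(\alpha)+(\text{terms of degree}<k).
\]
If $\gamma$ is algebraic, then a count of degrees shows that $\rE(\pm\gamma)$ is
algebraic, so $\Phi$ preserves algebraic classes. If $\gamma$ is also unimodular,
then $\Phi$ is invertible. It turns divisors into one-cycles and cup powers into
Pontryagin powers, and Theorem~\ref{unimodular} follows. We never have to
construct a correspondence or prove an inversion formula. Apart from basic facts
on cycle classes and complex tori, the only input is the Lefschetz $(1,1)$
theorem.

The plan of combining Pontryagin divided powers with an isomorphism that
exchanges the two products comes from \cite{BGF}. Lemma~\ref{divided} is the
easy homological version of the theorem of Moonen and Polishchuk. The identity
above is an exterior-algebra analogue of Rodrigues' formula for Hermite
polynomials. Its closest relative in this subject is the factorization of the
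rational Fourier transform into three exponentials, due to Beauville and
Polishchuk \cite[Lemma 1.4]{Pol}; that paper also treats intersection products
as differential operators for $\star$. Our contribution is to use the identity
in place of the Fourier transform. The proof is purely cohomological, and does
not recover the further results of \cite{BGF} on Chow groups.

\section{Notation}\label{notation}

For the standard facts on complex tori recalled here, see \cite{BL}.

\begin{itemize}
\item $X$ is a complex abelian variety of dimension $n$ with group law $m$. The
Pontryagin product is $a\star b=m_*(a\times b)$. As rings,
\[
(\rH_\bullet(X,\ZZ),\star)=\textstyle\bigwedge^\bullet\rH_1(X,\ZZ),\qquad
(\rH^\bullet(X,\ZZ),\cup)=\textstyle\bigwedge^\bullet\rH^1(X,\ZZ).
\]
These groups are torsion-free, and we view them inside rational (co)homology.
Poincar\'e duality identifies $\rH^{2n-k}(X,\ZZ)$ with $\rH_k(X,\ZZ)$. The
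algebraic classes form a graded subgroup, closed under both products.

\item For $a\in\rH_{>0}(X,\ZZ)$ with components in even degrees, put
$a^{[k]}=a^{\star k}/k!$ and $\rE(a)=\sum_{k\geq0}a^{[k]}$. The sum is finite,
and $\rE(-a)\star\rE(a)=1$, the class of a point.

\item For $x\in\rH^1(X,\ZZ)$, the contraction $\iota_x$ is the antiderivation of
$(\rH_\bullet(X,\ZZ),\star)$ that equals $\langle x,-\rangle$ on $\rH_1(X,\ZZ)$.
Put $\iota_{x_1\cdots x_k}=\iota_{x_1}\circ\cdots\circ\iota_{x_k}$ and extend
linearly. Up to signs depending only on degrees, $\iota_\alpha$ is the transpose
of multiplication by $\alpha$, that is, the cap product with $\alpha$. In
particular, $\iota_\alpha b$ is algebraic if $\alpha$ and $b$ are.

\item The class $\ell\in\rH^1(A,\ZZ)\otimes\rH^1(\wh A,\ZZ)$ defines a perfect
pairing between $\rH_1(A,\ZZ)$ and $\rH_1(\wh A,\ZZ)$. A principal polarization
$\theta$ is a unimodular alternating form on $\rH_1(A,\ZZ)$ with $\theta^g/g!$
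the class of a point. It identifies $\wh A$ with $A$ in such a way that
$\ell=m^*\theta-\pi_1^*\theta-\pi_2^*\theta$, where $\pi_1,\pi_2$ are the
projections.
\end{itemize}

\section{Pontryagin exponentials and algebraic classes}

In this section we prove Theorem~\ref{unimodular}.

\subsection{Divided powers in homology}

\begin{lemma}\label{divided}
If $a\in\rH_{>0}(X,\ZZ)$ is algebraic, then $a^{[k]}$ is integral and algebraic
for all $k\geq0$.
\end{lemma}

\begin{proof}
We have $(a+b)^{[k]}=\sum_{i}a^{[i]}\star b^{[k-i]}$ and
$(-a)^{[k]}=(-1)^ka^{[k]}$. So we may assume that $a=[Z]$ for an irreducible
subvariety $Z$ of dimension $d>0$, and that $k\geq2$. Let $s\colon Z^k\to X$ be
the sum map and $W$ its image, so that $a^{\star k}=s_*[Z^k]$. If $\dim W<kd$,
this class is zero. Otherwise it is $\deg(s)\,[W]$. In that case a general fibre
of $Z^k\to W$ contains no tuple with two equal entries, because such tuples form
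a set of dimension $(k-1)d<\dim W$. The symmetric group $\mathfrak S_k$ thus
acts freely on a general fibre, and $k!$ divides $\deg(s)$.
\end{proof}

\subsection{The homomorphism attached to a one-cycle}

Fix $\gamma\in\rH_2(X,\ZZ)$. Let
\[
\Phi\colon(\rH^\bullet(X,\ZZ),\cup)\longrightarrow(\rH_\bullet(X,\ZZ),\star)
\]
be the graded ring homomorphism with $\Phi(x)=\iota_x\gamma$ for
$x\in\rH^1(X,\ZZ)$. If $\gamma$ is unimodular, then $\Phi$ is bijective in
degree one, hence in all degrees.

\begin{proposition}\label{key}
For $\alpha\in\rH^k(X,\ZZ)$, the class $\Phi(\alpha)$ is the component in
$\rH_k$ of $\rE(-\gamma)\star\iota_\alpha\rE(\gamma)$. In particular, if
$\gamma$ and $\alpha$ are algebraic, then so is $\Phi(\alpha)$.
\end{proposition}

\begin{proof}
Let $x\in\rH^1(X,\ZZ)$. Since $\gamma$ has even degree, the Leibniz rule gives
$\iota_x\rE(\gamma)=\rE(\gamma)\star\Phi(x)$, and so
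\[
\iota_x\bigl(\rE(\gamma)\star b\bigr)
=\rE(\gamma)\star\bigl(\Phi(x)\star b+\iota_xb\bigr)
\qquad\text{for all } b\in\rH_\bullet(X,\ZZ).
\]
The operation $b\mapsto\Phi(x)\star b$ raises the degree by one, and $\iota_x$
lowers it by one. Starting from $b=1$ and taking $x=x_k,\dots,x_1$ in turn, we
get
\[
\iota_{x_1\cdots x_k}\rE(\gamma)
=\rE(\gamma)\star\bigl(\Phi(x_1)\star\cdots\star\Phi(x_k)
+\text{terms of degree}<k\bigr).
\]
Multiplying by $\rE(-\gamma)$ proves the first assertion, by linearity in
$\alpha$. The second follows, because $\rE(\pm\gamma)$ is algebraic by
Lemma~\ref{divided}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unimodular}]
(a) As $\gamma$ is algebraic, it has Hodge type $(-1,-1)$. The isomorphism
$\Phi$ therefore sends type $(p,q)$ to type $(-q,-p)$: this holds in degree one,
and $\Phi$ is multiplicative. So every Hodge class in $\rH_2(X,\ZZ)$ equals
$\Phi(D)$ for a Hodge class $D\in\rH^2(X,\ZZ)$. By the Lefschetz $(1,1)$ theorem
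$D$ is algebraic, and by Proposition~\ref{key} so is $\Phi(D)$.

(b) Use Poincar\'e duality to view $\Phi$ as an automorphism of the lattice
$\rH^\bullet(X,\ZZ)$. Its determinant is $\pm1$, so $\Phi^{-1}\in\ZZ[\Phi]$ by
the Cayley--Hamilton theorem. Since $\Phi$ preserves algebraic classes, so does
$\Phi^{-1}$. If $\alpha\in\rH^{>0}(X,\ZZ)$ is algebraic, then
$\Phi(\alpha)\in\rH_{>0}(X,\ZZ)$ is algebraic, and Lemma~\ref{divided} shows that
\[
\alpha^i/i!=\Phi^{-1}\bigl(\Phi(\alpha)^{[i]}\bigr)
\]
is algebraic.
\end{proof}

\section{One-cycles on complex abelian varieties}

It remains to apply Theorem~\ref{unimodular} to $A$ and to $A\times\wh A$.

\subsection{Unimodular classes}

\begin{lemma}\label{examples}
\begin{enumerate}
\item[(i)] If $\omega\in\rH^2(X,\ZZ)$ is a unimodular form on $\rH_1(X,\ZZ)$,
then $\gamma_\omega=\omega^{n-1}/(n-1)!$ is a unimodular class in $\rH_2(X,\ZZ)$.
\item[(ii)] If $X$ and $X'$ have unimodular algebraic classes, then so does
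$X\times X'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose a basis $x_1,y_1,\dots,x_n,y_n$ of $\rH^1(X,\ZZ)$ with
$\omega=\sum_i x_iy_i$. The terms $x_iy_i$ commute and have square zero, so
$\gamma_\omega=\sum_i\prod_{j\neq i}x_jy_j$. Hence
$\int_X\gamma_\omega\,x_iy_i=\pm1$ for each $i$, and $\gamma_\omega$ pairs to
zero with the product of any other pair of basis vectors.

(ii) Push the two classes forward from $X\times0$ and $0\times X'$ and add them.
The associated form is the orthogonal sum of the two given forms.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{examples}(i), the class $\gamma_\ell=\ell^{2g-1}/(2g-1)!$ on
$A\times\wh A$ is unimodular. If (1) holds, then Theorem~\ref{unimodular}(a)
gives (3), and Theorem~\ref{unimodular}(b) with $\alpha=\ell$ gives (2).
Conversely, each of (2) and (3) implies (1), since $\gamma_\ell$ is a component
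of $\exp(\ell)$ and an integral Hodge class. Next, a Hodge class in
$\rH_2(A,\ZZ)$ or $\rH_2(\wh A,\ZZ)$ pushes forward to a Hodge class on
$A\times\wh A$, from which it is recovered by projection. Thus (3) implies (4).

Now let $\theta$ be a principal polarization, and use it to identify $\wh A$
with $A$. If (5) holds, then $A$ and $A\times A$ have unimodular algebraic
classes by Lemma~\ref{examples}, so Theorem~\ref{unimodular} gives (7) and (3).
The implications $(4)\Rightarrow(5)$, $(7)\Rightarrow(5)$ and
$(2)\Rightarrow(6)$ are immediate.

Only $(6)\Rightarrow(5)$ is left. For this we check directly a special case of a
formula of Beauville \cite{Bea}. Write $\theta=\sum_{i=1}^g x_iy_i$ in a
symplectic basis. On $A\times A$, let $x_i,y_i$ and $x_i',y_i'$ denote the
pullbacks of this basis by $\pi_1$ and $\pi_2$. Then
\[
\ell=m^*\theta-\pi_1^*\theta-\pi_2^*\theta=\sum_{i=1}^g(x_iy_i'+x_i'y_i),
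\]
and $\ell^{2g-2}/(2g-2)!$ is the sum of all products of $2g-2$ of these $2g$
terms. Multiplication by $x_i'y_i'$ kills every such product except the one that
omits both terms of index $i$. Since $x_jy_j'\,x_j'y_j=-x_jy_j\,x_j'y_j'$, we
obtain
\[
\frac{\ell^{2g-2}}{(2g-2)!}\cdot\pi_2^*\theta
=(-1)^{g-1}\,\pi_1^*\gamma_\theta\cdot\pi_2^*\Bigl(\frac{\theta^g}{g!}\Bigr).
\]
If (6) holds, the left-hand side is algebraic. Its image under $\pi_{1,*}$ is
$(-1)^{g-1}\gamma_\theta$, which proves (5).
\end{proof}

The main application in \cite{BGF} also follows at once.

\begin{corollary}[{\cite[Theorem 1.2]{BGF}}]
Every product of Jacobians of smooth projective complex curves satisfies the
integral Hodge conjecture for one-cycles.
\end{corollary}

\begin{proof}
An Abel--Jacobi map identifies $\rH^1(J(C),\ZZ)$ with $\rH^1(C,\ZZ)$. The form
attached to $[C]\in\rH_2(J(C),\ZZ)$ is then the intersection form of $C$, which
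is unimodular. Apply Lemma~\ref{examples}(ii) and Theorem~\ref{unimodular}(a).
\end{proof}

\begin{remarks}
\begin{enumerate}
\item Part (a) of Theorem~\ref{unimodular} uses only the case $k=2$ of
Lemma~\ref{divided} and Proposition~\ref{key}, where the formula reads
\[
\pm\Phi(D)=\langle D,\gamma\rangle\,\gamma-D\cap\gamma^{[2]}.
\]
For a curve $C$ of genus at least two and $\gamma=[C]$, the class $\gamma^{[2]}$
is that of the surface $W_2=C+C\subset J(C)$. So each Hodge class in
$\rH_2(J(C),\ZZ)$ equals $(D\cdot C)[C]-D\cdot[W_2]$ for a unique
$D\in\mathrm{NS}(J(C))$. Compare the formula in \cite[Remarks 4.2]{BGF}.

\item Condition (1) implies (7) even if $A$ has no principal polarization. To see
this, apply Theorem~\ref{unimodular}(b) to $\pi_1^*\alpha$ on $A\times\wh A$ and
restrict to $A\times0$.
\end{enumerate}
\end{remarks}

\end{document}
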